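\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newcommand\g{\mathfrak g}
\newcommand\n{\mathfrak n}
\newcommand\s{\mathfrak s}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\U{\mathcal U}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\VA{\operatorname{V}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title{Noncommutative spherical varieties and nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let a complex semisimple group act with bounded multiplicities on a simple associative algebra. We show that the action is necessarily inner, so that the algebra is a Dixmier algebra. The same holds birationally for multiplicity free domains whose skew field of fractions has trivial center. Under natural normality assumptions we classify these domains: they are exactly the quantizations of covers of spherical nilpotent orbits.
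\end{abstract}
\maketitle

\section{Introduction}
All algebras and varieties below are defined over $\C$. We denote by $G$ a connected and simply connected semisimple group, by $U$ a maximal unipotent subgroup of $G$, and by $\U(\g)$ the enveloping algebra of the Lie algebra $\g$ of $G$.

A {\it $G$-algebra} is a nonzero associative unital algebra $A$ on which $G$ acts rationally by automorphisms. We call $A$ {\it bounded} if the multiplicities of the irreducible $G$-modules in $A$ have a common finite bound, and {\it multiplicity free} if they are at most $1$. The normal, finitely generated, commutative multiplicity free domains are the algebras of functions on affine spherical varieties. This paper deals with the opposite extreme, where the center is as small as possible.

The action on $A$ is {\it inner} if there is a homomorphism $\Phi:\U(\g)\to A$ such that $\xi(a)=[\Phi(\xi),a]$ for $\xi\in\g$, $a\in A$. Since $\g=[\g,\g]$, such a $\Phi$ is unique. If, moreover, $A$ has finite length as a $\U(\g)$-bimodule, then $A$ is called a {\it Dixmier algebra}. Its associated variety $\VA(A)\subset\g^*$ is the zero set of $\gr\ker\Phi$.

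The basic examples come from nilpotent orbits. Let $\widetilde O\to O$ be a connected $G$-equivariant cover of a nilpotent orbit $O\subset\g^*$. The grading and the Poisson bracket of $\C[\overline O]$ extend to $\C[\widetilde O]$, the degrees being half-integers. By a {\it quantization} of $\widetilde O$ we mean a $G$-algebra $A$ with an inner action and an exhaustive $G$-stable nonnegative algebra filtration $(F_t)$ such that
$$[F_s,F_t]\subset F_{s+t-1},\qquad \Phi(\g)\subset F_1,\qquad \gr A\cong\C[\widetilde O].$$
The last isomorphism is one of graded Poisson algebras, compatible with the maps from $\g$. If $O$ is spherical, then $A$ is a multiplicity free domain.

A multiplicity free domain $A$ has a skew field of fractions $Q(A)$, see Lemma \ref{Lem:completion}. The action of $\g$ extends to $Q(A)$.

\begin{defi}
A multiplicity free domain $A$ is {\it central} if the center of $Q(A)$ is $\C$. The {\it completion} $\widehat A$ is the algebra of all $\g$-finite elements of $Q(A)$. We say that $A$ is {\it complete} if $A=\widehat A$.
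\end{defi}

The completion is again a multiplicity free domain, so completeness is no restriction from the birational point of view. A simple multiplicity free domain is automatically central and complete (Remark \ref{Rem:simple}). Here are our two main results.

\begin{Thm}\label{Thm:1}
Let $A$ be either a simple bounded $G$-algebra or a complete central multiplicity free domain. Then $A$ is a Dixmier algebra, and $\VA(A)$ is a union of spherical nilpotent orbits. Conversely, every Dixmier algebra with such an associated variety is bounded.
\end{Thm}

\begin{Thm}\label{Thm:2}
The following conditions on a $G$-algebra $A$ are equivalent.
\begin{itemize}
\item[(a)] $A$ is a complete central multiplicity free domain, and $A^U$ is commutative and integrally closed.
\item[(b)] $A$ is a multiplicity free Dixmier algebra without zero divisors, and $A^U$ is commutative and integrally closed.
\item[(c)] $A$ has a filtration making it a quantization of a cover of a spherical nilpotent orbit.
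\end{itemize}
The filtration and the cover in {\rm (c)} are determined by the $G$-algebra $A$.
\end{Thm}

The problem of describing the Dixmier algebras without zero divisors in terms of covers of coadjoint orbits was posed by Vogan \cite{V1,V2}. Examples of McGovern \cite{McG} show that this cannot be done in the naive way. Constructions of Dixmier algebras from covers are now well understood. Losev \cite{Lo} classified the filtered quantizations of $\C[\widetilde O]$ by the points of a vector space modulo a finite reflection group. In \cite{LMBM} these quantizations are matched with the covers of all coadjoint orbits. In the opposite direction, the criteria of Moeglin \cite{Mo} and Losev \cite{Lo} recognize a quantization by means of a Whittaker model or a one-dimensional module over a W-algebra.

Theorem \ref{Thm:2} solves the recognition problem in the multiplicity free case, by a condition on highest vectors alone. Together with \cite{Lo}, it shows that the algebras in (a) form finitely many families, each with finitely many parameters. The results just mentioned start from a given homomorphism $\Phi$ or a given filtration. Theorem \ref{Thm:1} produces $\Phi$ from the group action. The closest earlier result of this kind known to us is the classification by Etingof and Ostrik \cite{EO} of module categories for $\mathrm{SL}_2$.

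Theorem \ref{Thm:1} also gives non-existence statements. For instance, for $n\geqslant3$ the $\mathrm{SO}_{n+1}$-module of polynomial functions on the $n$-sphere has no constituent in common with the adjoint module. Hence it carries no invariant multiplication making it a simple algebra.

Let us comment on the hypotheses. Theorem \ref{Thm:1} fails for tori, as a simple quantum torus shows. It also fails without boundedness: for a nontrivial $G$-module $V$, the infinite tensor power of $\End(V)$ is simple, and the action on it is not inner. Neither condition on $A^U$ in Theorem \ref{Thm:2} is automatic. For $G=\mathrm{SL}_2\times\mathrm{SL}_2$, two Weyl algebras whose generators anticommute with each other generate an algebra with noncommutative $A^U$. The algebra of differential operators on $\Spec\C[t^2,t^3]$ is a simple domain \cite{SS}. The elements $t^2$ and $\partial^2-2t^{-1}\partial$ make it a multiplicity free $\mathrm{SL}_2$-algebra with $A^U=\C[t^2,t^3]$. Theorem \ref{Thm:filt} describes the structure of $A$ in such cases too. We do not treat algebras with a nontrivial center.

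The paper is organized as follows. Notation is listed in Section \ref{S:notation}, and the known results that we use are stated in Section \ref{S:prelim}. In Section \ref{S:domains} we discuss completions, state two auxiliary results, Theorems \ref{Thm:inner} and \ref{Thm:filt}, and derive the main theorems from them. Section \ref{S:operators} contains two lemmas on multiplication operators. They are used in Section \ref{S:inner} to prove Theorem \ref{Thm:inner}. Theorem \ref{Thm:filt} is proved in Section \ref{S:filt} with the help of the local structure theorem.

\section{Notation and conventions}\label{S:notation}
Ideals are two-sided unless stated otherwise. Since $G$ is simply connected, a locally finite action of $\g$ by derivations is the same as a structure of a $G$-algebra. Weights are taken with respect to a fixed maximal torus normalizing $U$.

\begin{longtable}{p{2.4cm} p{9.4cm}}
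$A^e$ & $A\otimes A^{op}$, acting on $A$ by $(a\otimes b)x=axb$.\\
$A_\lambda$ & the irreducible submodule of highest weight $\lambda$ in a multiplicity free algebra $A$.\\
$u_\lambda$ & a highest vector of $A_\lambda$.\\
$\Gamma_A,\ \Gamma_O$ & the sets of highest weights of $A$ and of $\C[\overline O]$.\\
$\Lambda_A,\ \Lambda_O$ & the groups generated by $\Gamma_A$ and $\Gamma_O$.\\
$S(\g)$ & the symmetric algebra, identified with $\C[\g^*]$.\\
$\U_n$ & the $n$-th term of the standard filtration of $\U(\g)$, zero for $n<0$.\\
$\mathcal Z(\g)$ & the center of $\U(\g)$.\\
$P_u$ & the unipotent radical of a parabolic subgroup $P$.
\end{longtable}

\section{Highest vectors and Harish-Chandra bimodules}\label{S:prelim}
We begin with the commutative facts. An irreducible affine $G$-variety is spherical, that is, has an open orbit of a Borel subgroup, if and only if its algebra of functions is multiplicity free \cite{VK}. For this it is enough that the algebra be bounded. Indeed, if $f,h$ are independent highest vectors of the same weight, then so are $f^k,f^{k-1}h,\ldots,h^k$.

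\begin{Prop}[\cite{Gr}]\label{Prop:U}
Let $R$ be a finitely generated commutative $G$-algebra and $M$ a finitely generated $G$-equivariant $R$-module. Then $R^U$ is a finitely generated algebra, and $M^U$ is a finitely generated $R^U$-module. If $R$ is a domain, then $R$ is integrally closed if and only if $R^U$ is.
\end{Prop}

We need the local structure theorem only for $\g^*$.

\begin{Prop}[\cite{BLV}; \cite{Kn}, Theorem 2.3]\label{Prop:LST}
Let $f\in\C[\g^*]$ be a highest vector and $P$ the stabilizer of the line $\C f$. Then the open set $\{f\neq0\}$ is $P_u$-equivariantly isomorphic to a product $P_u\times Z$, where $P_u$ acts by translations on the first factor.
\end{Prop}

By a {\it Harish-Chandra bimodule} we mean a $\U(\g)$-bimodule on which the adjoint action is locally finite.

\begin{Prop}\label{Prop:HC}
Let $J\subset\mathcal Z(\g)$ be an ideal of finite codimension. There is a finite dimensional $G$-module $V_0$ such that $\Hom_G(V_0,M)\neq0$ for every nonzero Harish-Chandra bimodule $M$ with $JM=MJ=0$. Consequently, a $G$-algebra with finite multiplicities and an inner action is a Dixmier algebra, and it is finitely generated as a left $\U(\g)$-module.
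\end{Prop}
\begin{proof}
There are only finitely many simple Harish-Chandra bimodules with given left and right central characters \cite{BG}. Let $V_0$ contain one irreducible $G$-submodule from each of those killed by $J$ on both sides. The first claim follows because $M$ has a simple subquotient.

If $A$ has finite multiplicities and an inner action, then $\Phi(\mathcal Z(\g))\subset A^G$ is finite dimensional. Hence the length of $A$ is at most $\dim\Hom_G(V_0,A)$ for a suitable $V_0$. A finite dimensional $G$-submodule generating the bimodule $A$ also generates it on the left.
\end{proof}

\begin{Prop}[\cite{Di}, Section 8.5; \cite{Jo}]\label{Prop:Joseph}
A prime ideal $I\subset\U(\g)$ containing a maximal ideal of $\mathcal Z(\g)$ is primitive, and the zero set of $\gr I$ is the closure of a single nilpotent orbit.
\end{Prop}

\section{First properties of multiplicity free domains}\label{S:domains}
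Let $A$ be a multiplicity free domain. Both $u_\lambda u_\mu$ and $u_\mu u_\lambda$ are nonzero multiples of $u_{\lambda+\mu}$. So $\Gamma_A$ is a monoid, and highest vectors commute up to nonzero scalars.

\begin{Lem}\label{Lem:completion}
$A$ is an Ore domain, $\widehat A$ is multiplicity free, and $\Gamma_{\widehat A}\subset\Lambda_A$. If the action on $A$ is inner, then $A$ is central.
\end{Lem}
\begin{proof}
Let $W\subset A$ be a finite dimensional submodule. The highest weights occurring in $W^n$ have norm $O(n)$, so $\dim W^n$ grows at most polynomially. Thus $A$ contains no free algebra on two generators. A domain with this property is left and right Ore, see \cite{KL}, Chapter 4.

Let $f,f'\in\widehat A$ be highest vectors of the same weight $\lambda$, and let $W$ now be the $\g$-submodule they generate. The right ideal $\{a\in A\mid Wa\subset A\}$ is nonzero and $\g$-stable, so it contains some $u_\mu$. Both $fu_\mu$ and $f'u_\mu$ are highest vectors of weight $\lambda+\mu$ in $A$. Hence $f,f'$ are proportional and $\lambda\in\Lambda_A$.

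If the action is inner, then the center of $Q(A)$ is killed by $\g$. So it lies in $\widehat A^G=\C$.
\end{proof}

The main theorems rest on the next two statements.

\begin{Thm}\label{Thm:inner}
If $A$ is a simple bounded $G$-algebra or a complete central multiplicity free domain, then the action on $A$ is inner.
\end{Thm}

For a spherical nilpotent orbit $O$ and $\gamma\in\Gamma_O$, let $d(\gamma)$ be the degree in which the irreducible module of highest weight $\gamma$ occurs in $\C[\overline O]$. The function $d$ is additive. We extend it linearly to the $\Q$-span of $\Gamma_O$.

\begin{Thm}\label{Thm:filt}
Let $A$ be a multiplicity free domain with an inner action.
\begin{enumerate}
\item $\VA(A)=\overline O$ for a spherical nilpotent orbit $O$. We have $\Gamma_O\subset\Gamma_{\Phi(\U(\g))}$, and each element of $\Gamma_A$ has a positive multiple in $\Gamma_O$.
\item The subspaces $F_t=\bigoplus_{d(\lambda)\leqslant t}A_\lambda$ form an algebra filtration, and $R=\gr A$ is a domain with $R^U\cong A^U$.
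\item $\Phi(\g)\subset F_1$. The image of $\g$ in $R$ generates a central subalgebra isomorphic to $\C[\overline O]$, over which $R$ is a finitely generated module.
\item If $A^U$ is commutative, then so is $R$, and $[F_s,F_t]\subset F_{s+t-1}$.
\end{enumerate}
\end{Thm}

\begin{proof}[Derivation of Theorem \ref{Thm:1}]
By Theorem \ref{Thm:inner} and Proposition \ref{Prop:HC}, $A$ is a Dixmier algebra. The ideal $\ker\Phi\cap\mathcal Z(\g)$ has finite codimension, so $\VA(A)$ consists of nilpotent orbits. For each such orbit $O$, the $G$-module $\C[\overline O]$ is a quotient of $S(\g)/\gr\ker\Phi$, and the latter embeds into $A$ as a $G$-module. So $\C[\overline O]$ is bounded and $O$ is spherical.

Conversely, let $A$ be a Dixmier algebra such that $\VA(A)$ is a union of spherical nilpotent orbits. Choose a good $G$-stable filtration on the left $\U(\g)$-module $A$. Then $\gr A$ has a finite $G$-stable filtration whose quotients are finitely generated modules over algebras $\C[\overline O]$ with $O\subset\VA(A)$. Each of them is bounded by Proposition \ref{Prop:U}.
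\end{proof}

\begin{proof}[Derivation of Theorem \ref{Thm:2}]
The implication (a)$\Rightarrow$(b) is contained in Theorem \ref{Thm:1}.

(b)$\Rightarrow$(a). By Lemma \ref{Lem:completion}, $A$ is central, and any $\lambda\in\Gamma_{\widehat A}$ has the form $\mu-\nu$ with $\mu,\nu\in\Gamma_A$. Theorem \ref{Thm:filt}(1), applied to $\widehat A$, gives $k\lambda\in\Gamma_A$ for some $k>0$. Then $(u_\mu/u_\nu)^k\in A^U$. As $A^U$ is integrally closed, $\lambda\in\Gamma_A$. Thus $\widehat A=A$.

(b)$\Rightarrow$(c). Take the filtration of Theorem \ref{Thm:filt}. By Proposition \ref{Prop:U}, $X=\Spec R$ is a normal variety, and it is finite over $\overline O$. All orbits in the preimage of $O$ have dimension $\dim X$, so this preimage is a single orbit $\widetilde O$. Its complement has codimension at least $2$, because coadjoint orbits have even dimension. Hence $R=\C[\widetilde O]$. The grading and the bracket of $R$ extend those of $\C[\overline O]$, so they are the standard ones.

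(c)$\Rightarrow$(b). The cover $\widetilde O$ is spherical, so $A$ is a multiplicity free domain. It is a Dixmier algebra by Proposition \ref{Prop:HC}. Sending $u_\lambda$ to its symbol gives an algebra isomorphism $A^U\cong\C[\widetilde O]^U$.

Finally, a filtration as in (c) is good, so $\VA(A)=\overline O$. Since $\gr A$ is a domain, the degree of $A_\lambda$ is additive in $\lambda$. It equals $d$ on $\Gamma_O$, and hence on $\Gamma_A$. This determines the filtration, and $\gr A$ determines the cover.
\end{proof}

\begin{Rem}\label{Rem:simple}
Let $A$ be a simple multiplicity free domain. It is central by Theorem \ref{Thm:inner} and Lemma \ref{Lem:completion}. By Proposition \ref{Prop:HC}, $\widehat A$ is a finitely generated left $A$-module. Therefore the ideal $\{a\in A\mid \widehat Aa\subset A\}$ is nonzero, and $A$ is complete.
\end{Rem}

\section{Multiplication operators}\label{S:operators}
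In this section and the next one $A$ is as in Theorem \ref{Thm:inner}. Put $Q=A$ in the simple case and $Q=Q(A)$ in the case of a domain. In both cases $A$ is prime and the center of $Q$ is $\C$. In the simple case this holds because the center is a field of at most countable dimension over $\C$.

The two lemmas below are versions of results of Martindale \cite{Ma} and Kharchenko \cite{Kh}, respectively. We prove them in the form that we need.

\begin{Lem}\label{Lem:density}
Let $W\subset A$ be a finite dimensional $G$-submodule. There is a nonzero $G$-stable ideal $I\subset A$ such that every linear map $W\to I$ is induced by an element of $A^e$.
\end{Lem}
\begin{proof}
First we note that a bimodule map $f$ from a nonzero ideal $J$ to $A$ is a scalar. This is clear if $A$ is simple. For a domain, the equality $f(b)b'=bf(b')$ shows that $f$ is left multiplication by $c=b^{-1}f(b)$. Since $f$ is left $A$-linear, $c$ is central.

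We prove by induction on $n$ that for linearly independent $w_1,\ldots,w_n\in A$ the set $\{(xw_1,\ldots,xw_n)\mid x\in A^e\}$ contains $J^{\oplus n}$ for a nonzero ideal $J$. The case $n=1$ is clear. By primeness and symmetry, it suffices to find $x$ that kills $w_1,\ldots,w_{n-1}$ but not $w_n$. If there is none, then $(xw_1,\ldots,xw_{n-1})\mapsto xw_n$ is a well defined bimodule map. By induction its domain contains some $J^{\oplus(n-1)}$, on which it is given by scalars $c_1,\ldots,c_{n-1}$. Taking $x\in J\otimes1$, we get $J(w_n-\sum c_iw_i)=0$. This is impossible in a prime algebra.

Now let $I$ be the set of all $b\in A$ such that every linear map $W\to\C b$ is induced by an element of $A^e$. It is a $G$-stable ideal, and we have shown that it is nonzero.
\end{proof}

Let $\s\subset\g$ be a subalgebra. The smash product $Q^e\#\U(\s)$ acts on $Q$.

\begin{Lem}\label{Lem:outer}
Suppose that no nonzero element of $\s$ acts on $Q$ by an inner derivation. Then no nonzero element of $Q^e\#\U(\s)$ vanishes on a nonzero ideal $I\subset A$.
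\end{Lem}
\begin{proof}
{\it Step 1.} A nonzero left ideal of $Q^e$ that is stable under right multiplication by $A^e$ contains $1$. In the simple case this holds because $A^e$ is simple. For a domain, take a nonzero element $\sum p_i\otimes p_i'$ of the left ideal with the fewest terms. We may assume that $p_1=1$. Its commutator with $a\otimes1$, $a\in A$, has fewer terms and so is zero. Hence all $p_i$ are scalars, and our element is invertible.

{\it Step 2.} The annihilator $\mathcal J$ of $I$ in $Q^e\#\U(\s)$ is a left ideal, stable under right multiplication by $A^e$. Suppose that $\mathcal J\neq0$. Write its elements as $\sum c_\alpha\xi^\alpha$, where $c_\alpha\in Q^e$ and the $\xi^\alpha$ are ordered monomials in a basis $\xi_1,\ldots,\xi_r$ of $\s$. Choose a nonzero $D\in\mathcal J$ of the least order $k$ and, subject to this, with the fewest terms of order $k$. By step 1 we may assume that one of the coefficients of order $k$ equals $1$. Then $k>0$, and $[D,x]=0$ for all $x\in A^e$ by minimality.

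It follows that the coefficients of order $k$ commute with $A^e$, and so they are scalars. For $|\beta|=k-1$, the coefficient of $\xi^\beta$ in $[D,a\otimes1]$ is
$$\eta_\beta(a)\otimes1+[c_\beta,a\otimes1],\qquad\text{where }\ \eta_\beta=\sum_j(\beta_j+1)c_{\beta+e_j}\xi_j\in\s.$$
Choose $\beta$ with $\eta_\beta\neq0$, and apply to the second tensor factor a linear function equal to $1$ at $1$. We find $y\in Q$ with $\eta_\beta(a)=[y,a]$ for all $a\in A$, and hence for all $a\in Q$. This contradicts the hypothesis.
\end{proof}

\section{Innerness of the action}\label{S:inner}
Here we prove Theorem \ref{Thm:inner}. The idea is as follows. Boundedness forces the operators on $A$ that commute with $G$ to satisfy a polynomial identity. If a factor $S$ of $G$ acts by outer derivations, then passing to symbols transfers the identity to the multiplication operators that commute only with a maximal torus of $S$ and with the remaining factors. There are too many such operators.

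\begin{proof}[Proof of Theorem \ref{Thm:inner}]
{\it Step 1.} The elements of $\g$ acting on $Q$ by inner derivations form an ideal $\n$. Write $\g=\n\oplus\s$ and $G=N\times S$. The pairs $(\xi,y)\in\n\times Q$ such that $\xi$ acts as $\ad y$ form a central extension of $\n$ by $\C$. It is finite dimensional and $\g$-stable, so all these $y$ lie in $A$. Its derived subalgebra is the graph of a $G$-equivariant Lie algebra homomorphism $\Phi:\n\to A$. In particular, $\Phi(\n)\subset A^S$, and the image of $\mathcal Z(\n)$ lies in the finite dimensional algebra $A^G$.

It remains to show that $\s=0$. Suppose that $\s\neq0$. Choose a maximal torus $T_S\subset S$ and put $K=N\times T_S$.

{\it Step 2.} We construct a finite dimensional $G$-module $V$ such that
\begin{equation}\label{eq:infinite}
\dim(I\otimes V)^K=\infty\quad\text{for every nonzero $G$-stable ideal }I\subset A.
\end{equation}
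Let $V_0$ be the $N$-module given by Proposition \ref{Prop:HC} for the kernel of $\mathcal Z(\n)\to A$. Let $V_1$ be the sum of the irreducible $S$-modules whose highest weights are minimal among the dominant weights. Every irreducible $S$-module has a weight in common with $V_1$. Put $V=(V_0\otimes V_1)^*$.

By Lemma \ref{Lem:outer}, $\U(\s)$ acts faithfully on $I$. Hence $I$ has infinitely many nonzero $S$-isotypic components. Each of them is a Harish-Chandra bimodule over $\U(\n)$, and so admits a nonzero $K$-map from $V_0\otimes V_1$. This proves \eqref{eq:infinite}.

{\it Step 3.} Put $\mathcal B=A^e\otimes\End(V)$. We claim that $\mathcal B^K$ satisfies a standard identity
\begin{equation}\label{eq:standard}
\sum_{\pi\in\mathfrak S_k}\operatorname{sgn}(\pi)\,x_{\pi(k)}\cdots x_{\pi(1)}=0.
\end{equation}
Let $m$ bound the multiplicities in $A$. The multiplicities in $A\otimes V$ are at most $m\dim V$. So $\End_G(A\otimes V)$ is a product of matrix algebras of size at most $m\dim V$. By the Amitsur--Levitzki theorem it satisfies \eqref{eq:standard} with $k=2m\dim V$.

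By Lemma \ref{Lem:outer}, the algebra $\mathcal D=(A^e\#\U(\s))\otimes\End(V)$ acts faithfully on $A\otimes V$. Hence $\mathcal D^G$ satisfies \eqref{eq:standard}. Filter $\mathcal D$ by the order in $\U(\s)$. The identity is multilinear, so it holds in
$$\gr(\mathcal D^G)=(\gr\mathcal D)^G=(\mathcal B\otimes\C[\s^*])^G.$$
A regular semisimple orbit in $\s^*$ is closed and isomorphic to $G/K$. Restriction to it maps the last algebra onto $(\mathcal B\otimes\C[G/K])^G\cong\mathcal B^K$. The claim follows.

{\it Step 4.} We construct linearly independent $h_0,\ldots,h_k\in(A\otimes V)^K$ and elements $x_1,\ldots,x_k\in\mathcal B^K$ such that
$$x_jh_{j-1}=h_j,\qquad x_jh_i=0\ \text{ for }i<j-1.$$
Take any $h_0\neq0$. Suppose that $h_0,\ldots,h_{j-1}$ have been chosen. They lie in $W\otimes V$ for a finite dimensional submodule $W\subset A$. Let $I$ be the ideal of Lemma \ref{Lem:density}. By \eqref{eq:infinite} there is $h_j\in(I\otimes V)^K$ outside the span of $h_0,\ldots,h_{j-1}$. Every linear map $W\otimes V\to I\otimes V$ is induced by an element of $\mathcal B$. So some element of $\mathcal B$ takes the required values on $h_0,\ldots,h_{j-1}$. As all the $h_i$ are $K$-invariant, its projection $x_j$ to $\mathcal B^K$ takes the same values.

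Apply the left side of \eqref{eq:standard} to $h_0$. The identity permutation contributes $h_k$. For any other $\pi$, let $i$ be the least index with $\pi(i)\neq i$. Then $\pi(i)>i$, so $x_{\pi(i)}h_{i-1}=0$ and the term vanishes. We get $h_k=0$, a contradiction.
\end{proof}

\section{Construction of the filtration}\label{S:filt}
In this section we prove Theorem \ref{Thm:filt}. We start from an arbitrary good filtration, whose associated graded algebra may have torsion and nilpotents. The torsion is removed by a saturation procedure in the spirit of Gabber's. Then we lower the degrees as far as possible, and the local structure theorem shows that they drop exactly to $d$. We write $\Gamma,\Lambda$ for $\Gamma_A,\Lambda_A$.

\begin{proof}[Proof of Theorem \ref{Thm:filt}]
{\it Step 1.} The ideal $I=\ker\Phi$ is prime, and $\Phi(\mathcal Z(\g))\subset A^G=\C$. By Proposition \ref{Prop:Joseph}, $\VA(A)=\overline O$ for a nilpotent orbit $O$. As a $G$-module, $\C[\overline O]$ is a quotient of $\U(\g)/I$. So $O$ is spherical and $\Gamma_O\subset\Gamma_{\Phi(\U(\g))}$.

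For $\gamma\in\Gamma_O$ choose a highest vector $f_\gamma\in S^{d(\gamma)}(\g)$ of weight $\gamma$ that is nonzero on $\overline O$. It does not lie in $\gr I$. So we may take for $u_\gamma$ the image under $\Phi$ of its symmetrization. In particular, $u_\gamma\in\Phi(\U_{d(\gamma)})$.

By Proposition \ref{Prop:HC}, $A=\Phi(\U(\g))E$ for a finite dimensional $G$-submodule $E$. We have $E\,\Phi(\U_n)=\Phi(\U_n)E$. Choose $c>0$ with $E^2\subset\Phi(\U_c)E$. Then
$$F'_n=\Phi(\U_n)+\Phi(\U_{n-c})E$$
is a $G$-stable algebra filtration. Let $p(\lambda)$ be the least $n$ with $A_\lambda\subset F'_n$.

The associated graded algebra is a finitely generated $S(\g)$-module, killed by a power of the ideal of $\overline O$. Filter it by the powers of this ideal and apply Proposition \ref{Prop:U} to the quotients. We obtain a finite set $\Sigma\subset\Gamma$ such that every $\lambda\in\Gamma$ can be written as
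\begin{equation}\label{eq:sigma}
\lambda=\sigma+\gamma,\qquad \sigma\in\Sigma,\quad\gamma\in\Gamma_O,\quad p(\lambda)=p(\sigma)+d(\gamma).
\end{equation}
Apply this to $k\lambda$ and let $k$ grow. We see that $\lambda$ lies in the cone spanned by the finitely generated monoid $\Gamma_O$. This proves (1).

Consequently the group $\Lambda/\Lambda_O$ is finite, $\Gamma$ maps onto it, and $d$ takes a discrete set of values on $\Lambda$. By \eqref{eq:sigma}, $p-d$ is bounded. Since $p(k\lambda)\leqslant kp(\lambda)$, we get $p\geqslant d$ on $\Gamma$, with equality on $\Gamma_O$.

{\it Step 2.} Call a function $\phi:\Lambda/\Lambda_O\to\R$ {\it admissible} if $\phi(0)=0$ and
\begin{equation}\label{eq:adm}
(d+\phi)(\nu)\leqslant(d+\phi)(\lambda)+(d+\phi)(\mu)\quad\text{whenever }A_\nu\subset A_\lambda A_\mu.
\end{equation}
We show that admissible functions exist.

Let $\gamma_0$ be the sum of a finite set of generators of $\Gamma_O$. For each $\gamma\in\Gamma_O$ we have $k\gamma_0-\gamma\in\Gamma_O$ when $k$ is large. Put $u=u_{\gamma_0}$ and $g=d(\gamma_0)$. Since $u\in\Phi(\U_g)$ and $F'$ is $\g$-stable, $[u,F'_n]\subset F'_{n+g-1}$. Define
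$$F''_n=\{a\in A\mid u^ka\in F'_{n+kg}\text{ for all large }k\}\supset F'_n.$$

Let $a\in F''_s$ and $b\in F''_t$. Choose $k$ with $u^ka\in F'_{s+kg}$ and $u^kb\in F'_{t+kg}$, and choose $t'\geqslant t$ with $b\in F'_{t'}$. For $l\geqslant k+t'-t$ we have
$$u^{k+l}ab=\sum_{j=0}^l\binom lj\,(\ad u)^j(u^ka)\cdot u^{l-j}b.$$
If $l-j\geqslant k$, the $j$-th term lies in $F'_{s+t+(k+l)g-j}$. Otherwise $j>t'-t$, and the term lies in $F'_{s+t'+(k+l)g-j}$. Hence $ab\in F''_{s+t}$. Further, for $\xi\in\g$,
$$u^k\xi(a)=\xi(u^ka)-\xi(u^k)a\in F''_{s+kg},$$
so $\xi(a)\in F''_s$. Thus $F''$ is a $G$-stable algebra filtration.

The degree of $A_\lambda$ in this filtration is $d(\lambda)+\phi(\lambda)$, where $\phi(\lambda)$ is the limit of the nonincreasing nonnegative sequence $(p-d)(\lambda+k\gamma_0)$. The function $\phi$ vanishes on $\Gamma_O$, and so $\phi(\lambda+\gamma)\leqslant\phi(\lambda)$ for $\gamma\in\Gamma_O$. Also $\phi(\lambda+\gamma_0)=\phi(\lambda)$. For large $k$ this gives
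$$\phi(\lambda)=\phi(\lambda+k\gamma_0)\leqslant\phi(\lambda+\gamma)\leqslant\phi(\lambda).$$
Hence $\phi$ factors through $\Lambda/\Lambda_O$, and it is admissible.

Taking $\nu=\lambda+\mu$ in \eqref{eq:adm}, we see that an admissible function is subadditive on a finite group, and so it is nonnegative. The admissible functions form a closed set. From now on $\phi$ denotes one with the least sum of values. Let $R$ be the associated graded algebra of the filtration defined by $d+\phi$. It equals $A$ as a $G$-module, and $R_\nu\subset R_\lambda R_\mu$ exactly when $A_\nu\subset A_\lambda A_\mu$ and \eqref{eq:adm} is an equality.

{\it Step 3.} We describe $R$. Let $\g_i$ be a simple ideal with $\Phi(\g_i)\neq0$, and let $\theta$ be its highest root. Then $\theta\in\Gamma$, so $\g_i$ acts nontrivially on $O$ by (1). Hence $\g_i$ embeds into $\C[\overline O]$, which means that $\theta\in\Gamma_O$ and $d(\theta)=1$. So $\Phi(\g)$ lies in filtration degree $1$. Since the filtration is $\g$-stable, we obtain a homomorphism from $S(\g)$ to the center of $R$. It kills $\gr I$ and sends $f_\gamma$ to $u_\gamma$.

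As $\phi$ is $\Lambda_O$-periodic, $u_\gamma u_\lambda\neq0$ in $R$ for all $\gamma\in\Gamma_O$ and $\lambda\in\Gamma$. This has two consequences. First, by \eqref{eq:sigma}, the modules $R_\sigma$, $\sigma\in\Sigma$, generate $R$ over $S(\g)$. In particular $R$ is Noetherian. Second, $u$ is not a zero divisor in $R$, because a nonzero annihilator would contain a highest vector.

Let $P$ be the stabilizer of $\C f_{\gamma_0}$ and $L$ its standard Levi subgroup. Proposition \ref{Prop:LST} gives a $P_u$-equivariant homomorphism from $\C[P_u]$ to the center of $R[u^{-1}]$. An equivariant module over $\C[P_u]$ is freely generated by its invariants. Therefore $R[u^{-1}]\cong\C[P_u]\otimes R[u^{-1}]^{P_u}$ as algebras. The simple roots of $L$ are orthogonal to $\gamma_0$, hence to all generators of $\Gamma_O$, hence to $\Lambda$. So all irreducible $L$-submodules of $R[u^{-1}]^{P_u}$ are one-dimensional, and
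\begin{equation}\label{eq:local}
R\subset R[u^{-1}]\cong\C[P_u]\otimes R^U[u^{-1}].
\end{equation}

{\it Step 4.} We show that $\phi=0$. Suppose that $\phi(\lambda)>0$ for some $\lambda\in\Gamma$. If $k>0$ and $k\lambda\in\Gamma_O$, then $u_\lambda^k=0$ in $R$. Highest vectors commute up to nonzero scalars, so by \eqref{eq:local} the element $u_\lambda$ generates a nilpotent ideal of $R[u^{-1}]$. Hence the largest nilpotent ideal of $R$ is nonzero. Its last nonzero power $\mathcal N_0$ is a $G$-stable ideal with zero square. Put
$$\mathcal N=\{r\in R\mid u^kr\in\mathcal N_0\text{ for some }k\}.$$
This is again an ideal with zero square. It is $G$-stable, because
$$u^{k+1}\xi(r)=u\,\xi(u^kr)-k\,\xi(u)\,u^kr.$$

Let $\chi:\Gamma\to\{0,1\}$ be the characteristic function of the set of highest weights of $\mathcal N$. It does not decrease under adding elements of $\Gamma_O$, and it is invariant under adding $\gamma_0$. As in step 2, it factors through $\Lambda/\Lambda_O$. Also $\chi(0)=0$ and $\chi\neq0$.

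We claim that $\phi-\varepsilon\chi$ is admissible for small $\varepsilon>0$. If \eqref{eq:adm} is an equality, then $R_\nu\subset R_\lambda R_\mu$. Since $\mathcal N$ is an ideal with zero square, $\chi(\nu)\geqslant\chi(\lambda)+\chi(\mu)$, and the inequality is preserved. In all other cases the difference between the two sides of \eqref{eq:adm} is at least a fixed $\delta>0$, because $d$ is discrete and $\phi$ takes finitely many values. So any positive $\varepsilon\leqslant\delta/2$ works. This contradicts the choice of $\phi$.

{\it Step 5.} Since $\phi=0$, the subspaces $F_t$ form an algebra filtration and $R^U\cong A^U$. By \eqref{eq:local}, $R$ embeds into a polynomial ring over a domain. This proves (2). The kernel of $S(\g)\to R$ is a $G$-stable prime ideal that contains $\gr I$ and none of the $f_\gamma$. So it is the ideal of $\overline O$. Together with step 3 this proves (3).

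Suppose that $A^U$ is commutative. Then $R$ is commutative by \eqref{eq:local}. We may assume that $A$ itself is not commutative. Let $\epsilon>0$ be the least value of $d(\lambda)+d(\mu)-d(\nu)$ over all triples with $A_\nu\subset[A_\lambda,A_\mu]$. The commutator induces a nonzero Poisson bracket of degree $-\epsilon$ on $R$. If $\epsilon<1$, then $[\Phi(\g),F_t]\subset F_t$ shows that every derivation $\{r,\cdot\}$ vanishes on $\C[\overline O]$. As $R$ is a domain of characteristic zero, integral over $\C[\overline O]$, these derivations vanish identically. This contradiction gives $\epsilon\geqslant1$ and proves (4).
\end{proof}

\end{document}
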